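# Boundary spikes for the nonlocal Neumann problem: curvature, the critical exponent, and a transition at s = 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least energy solutions of $d(-\Delta)^su+u=u^{q-1}$, $0<s<1$, in a bounded domain with the nonlocal Neumann condition. For subcritical $q$ we prove a two-term energy expansion as $d\to0$, for every $s$. If $s<1/2$, the solutions concentrate at a maximum point of the nonlocal mean curvature of the boundary. If $s\ge1/2$, the classical mean curvature takes its place; for $s>1/2$ we determine the sign of its coefficient in part of the parameter range. For critical $q$ and $N\ge3$ we prove a dichotomy. If $s\ge1/2$, least energy solutions exist for every $d$ and blow up at a maximum point of the mean curvature. If $s<1/2$, they do not exist for small $d$, in any domain.

## 1. Introduction

Let $N\ge2$, $0<s<1$ and $2<q\le2^*:=2N/(N-2s)$. Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain. Put $K(z)=c_{N,s}|z|^{-N-2s}$, normalized so that $(-\Delta)^s$ has symbol $|\xi|^{2s}$. We consider
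$$
d(-\Delta)^su+u=u^{q-1},\ \ u\ge0\ \text{ in }\Omega,\qquad \int_\Omega (u(y)-u(x))K(x-y)\,dx=0\ \text{ for }y\notin\overline\Omega. \tag{1.1}
$$
The exterior condition is the Neumann condition of Dipierro, Ros-Oton and Valdinoci [DRV].

### 1.1. Previous results

For the Laplacian and subcritical $q$, least energy solutions concentrate as $d\to0$ at a boundary point of maximal mean curvature [LNT, NT]. For critical $q$ they exist for every $d$ [AM, W] and concentrate at such a point as well [APY]. Barrios, Montoro, Peral and Soria [BMPS, §6.2] constructed nonconstant solutions of the subcritical fractional problem and asked for the fractional analogues of both theories.

In the half-space, the critical quotient is attained. This is due to Musina and Nazarov [MN] for $s$ near 1, and for all $s$ to Cinti, Talluri and Weth [CTW] and to DelaTorre, Dipierro, Pistoia and Valdinoci [DDPV]. For subcritical $q$ and $N\ge3$, Dipierro, Medina and Valdinoci [DMV] proved existence and symmetry of ground states. They also proved uniqueness and nondegeneracy for $s$ near 1.

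In bounded domains, Gandal and Tyagi [GT1] study bounds and boundary maxima of subcritical least energy solutions, but do not locate the peak on the boundary. In [GT2] they state an existence result for critical minimizers. Theorem 2(c) below shows that for $s<1/2$ such a result cannot hold for all $d$.

The later paper [DDPV, §1.2] lists the critical problem in bounded domains as open. It predicts the threshold in Theorem 2(a) and asks when the energy lies below it. It also expects the first correction to involve the classical or the nonlocal mean curvature. Both [DDPV] and [DMV] announce work on bounded domains, which I have not seen. I know of no previous result that locates the concentration point for any $s<1$.

### 1.2. Notation

For an open set $D$ let $Q_D=\mathbb R^{2N}\setminus(D^c)^2$ and
$$
\mathcal E_D(u,v)=\frac12\iint_{Q_D}(u(x)-u(y))(v(x)-v(y))K(x-y)\,dx\,dy,\qquad \mathcal E_D(u)=\mathcal E_D(u,u),
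$$
$$
\|u\|_{D,\mu}^2=\mathcal E_D(u)+\mu\int_Du^2,\qquad S_\mu(D)=\inf\{\|u\|_{D,\mu}^2:\ \|u\|_{L^q(D)}=1\}.
$$
Minimizers are always taken nonnegative and normalized. The dilation $u\mapsto\varepsilon^{N/q}u(\varepsilon\,\cdot)$ gives
$$
S_{\lambda\varepsilon^{2s}}(D/\varepsilon)=\varepsilon^\sigma S_\lambda(D),\qquad \sigma:=\frac{2N}q-(N-2s)\ge0. \tag{1.2}
$$
A *least energy solution* of (1.1) is a solution that is a multiple of a minimizer for $S_{1/d}(\Omega)$. Its energy is the mountain pass level $(\frac12-\frac1q)d^{N/2s}\Sigma(d)^{q/(q-2)}$, where
$$\Sigma(d):=S_1(d^{-1/2s}\Omega).$$
For $q<2^*$ such solutions exist by compact embedding.

Let $H=\{x_N>0\}$. Put $\mu_0=1$ if $q<2^*$ and $\mu_0=0$ if $q=2^*$. Let $S_+=S_{\mu_0}(H)$, and let $\mathcal G$ be the set of its minimizers.

We say that $u_k$ *concentrates at $P_0\in\partial\Omega$, at scale $\varepsilon_k\to0$, with profile $U\in\mathcal G$* if
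$$t_k\,(u_k1_\Omega)(P_k+\varepsilon_kO_k\,\cdot)\to U1_H\quad\text{in }L^q(\mathbb R^N).$$
Here $t_k>0$, the points $P_k\in\partial\Omega$ tend to $P_0$, and $O_k$ is a rotation taking $e_N$ to the inner normal at $P_k$.

For $s\ge1/2$, let $\kappa_s(P)$ be the mean curvature of $\partial\Omega$, that is, the average of the principal curvatures, positive for balls. For $s<1/2$, let it be the nonlocal mean curvature of [CRS],
$$\kappa_s(P)=\mathrm{P.V.}\int_{\mathbb R^N}(1_{\Omega^c}-1_\Omega)(y)K(P-y)\,dy .$$
Set $\rho(\varepsilon)=\varepsilon^{2s}$ if $s<\frac12$, $\rho(\varepsilon)=\varepsilon|\log\varepsilon|$ if $s=\frac12$, and $\rho(\varepsilon)=\varepsilon$ if $s>\frac12$. For $U\in\mathcal G$ define
$$
\gamma(U)=\begin{cases}
\dfrac12\displaystyle\int_{H^c}U^2,& s<\frac12,\\[3mm]
\dfrac{N-1}{2\pi}\displaystyle\int_{H^c}U^2,& s=\frac12,\\[3mm]
\dfrac{(N-2s)c_{1,s}}{2(2s-1)}\displaystyle\int_{H^c}U^2|x_N|^{1-2s}+\int_Hx_N\big(2s\mu_0U^2-\sigma S_+U^q\big),& s>\frac12.
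\end{cases}\tag{1.3}
$$
We will see that these integrals are finite under the hypotheses below.

### 1.3. Results

**Theorem 1.** *Let $2<q<2^*$ and $\varepsilon=d^{1/2s}$.*

*(a) The maximum $\Lambda=\max\{\gamma(U)\kappa_s(P):U\in\mathcal G,\ P\in\partial\Omega\}$ exists, and*
$$\Sigma(d)=S_+-\Lambda\rho(\varepsilon)+o(\rho(\varepsilon))\qquad(d\to0).$$

*(b) Let $u_k$ be least energy solutions with $d_k\to0$, and let $x_k\in\overline\Omega$ be maximum points. A subsequence concentrates at some $P_0$, at scale $\varepsilon_k=d_k^{1/2s}$, with a profile $U$ such that $\gamma(U)\kappa_s(P_0)=\Lambda$. Moreover $|x_k-P_k|=O(\varepsilon_k)$.*

*(c) We have $\gamma>0$ on $\mathcal G$, and therefore $\kappa_s(P_0)=\max_{\partial\Omega}\kappa_s$, in each of these cases:*

1. *$0<s\le1/2$ and $q$ is arbitrary;*
2. *$1/2<s<1$ and $q$ is close enough to $2^*$;*
3. *$q\le2N/(N-1)$ and $s>1/2$ is close enough to $1/2$;*
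4. *$N\ge3$, $q<2N/(N-2)$ and $s$ is close enough to $1$.*

**Theorem 2.** *Let $q=2^*$ and $N>1+2s$. (This means $N\ge3$, or $N=2$ and $s<1/2$.)*

*(a) For all $d>0$ we have $\Sigma(d)\le S_+$. If $\Sigma(d)<S_+$, a least energy solution exists.*

*(b) Let $s\ge1/2$. Then $\Sigma(d)<S_+$ for every $d>0$. If $d_k\to0$, any sequence of least energy solutions has a subsequence concentrating at a maximum point of the mean curvature. If also $N>4s$, the scale satisfies*
$$\varepsilon_k\asymp d_k^{1/(2s-1)}\quad(s>\tfrac12),\qquad\qquad |\log\varepsilon_k|\asymp1/d_k\quad(s=\tfrac12).$$

*(c) Let $s<1/2$. There is $d^*\in(0,\infty)$ such that least energy solutions exist for $d>d^*$ and do not exist for $d<d^*$. Moreover $\Sigma(d)=S_+$ for $d\le d^*$.*

In particular, for $N\ge3$ the sharp Sobolev inequality
$$S_+\|u\|_{L^{2^*}(\Omega)}^2\le\mathcal E_\Omega(u)+C\|u\|_{L^2(\Omega)}^2$$
holds with some finite $C$ **if and only if $s<1/2$**. Its local analogue fails in every smooth bounded domain [AM, W].

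**What remains open.** For $s>1/2$ and subcritical $q$ outside cases 2–4, I have not proved that $\gamma>0$. There Theorem 1 shows that $P_0$ is a maximum or a minimum point of the mean curvature, unless $\gamma(U)=0$. The critical case $N=2$, $s\ge1/2$, and the orders $s>1$ of [BMPS], are not treated.

**Method.** We do not use uniqueness or nondegeneracy of ground states. As in del Pino and Felmer [dPF], we use the solution itself as a competitor in the half-space. Two further ingredients come from conformal geometry. An inversion gives a weighted energy estimate that controls the polynomial tails (Section 4). A conformal Pohozaev identity gives the third line of (1.3), and hence the sign of $\gamma$ in the critical case, although $U$ is not explicit (Section 5).

## 2. Preliminaries

Write $\langle x\rangle=\max(1,|x|)$. Fix a smooth radially nonincreasing $\chi$ with $1_{B_1}\le\chi\le1_{B_2}$, and put $\chi_R=\chi(\cdot/R)$. Functions of finite energy on $D$ are always assumed to lie in $L^q(D)$. We often omit the argument $x-y$ of $K$.

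**Multipliers.** Let $\Gamma\eta(x)=\int|\eta(x)-\eta(y)|^2K\,dy$. In each pair of $Q_D$ one point, say $x$, lies in $D$, and
$$|(\eta u)(x)-(\eta u)(y)|\le|\eta(y)||u(x)-u(y)|+|u(x)||\eta(x)-\eta(y)|.$$
Hence, also for vector valued $\eta$,
$$
\mathcal E_D(\eta u)^{1/2}\le\|\eta\|_\infty\mathcal E_D(u)^{1/2}+\Big(\int_Du^2\,\Gamma\eta\Big)^{1/2}. \tag{2.1}
$$
For bounded $\eta$ we have $\Gamma\eta\le CR^{-2s}$ if $|\nabla\eta|\le C/R$, and $\Gamma\eta\le C|x|^{-2s}$ if $|\nabla\eta|\le C/|x|$. Expanding the squares gives
$$
\mathcal E_D(\eta u)=\mathcal E_D(u,\eta^2u)+\frac12\iint_{Q_D}u(x)u(y)(\eta(x)-\eta(y))^2K. \tag{2.2}
$$

**Sobolev and Hardy inequalities.** Let $0\in\overline D$, where $D$ is congruent to $\Omega/\varepsilon$, or $D$ is a half-space and $\varepsilon=0$. Then
$$
\|u\|_{L^{2^*}(D)}^2+\int_{\mathbb R^N}\frac{u^2\,dx}{|x|^{2s}\langle\varepsilon x\rangle^N}\le C\|u\|^2_{D,\varepsilon^{2s}}. \tag{2.3}
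$$
Indeed, the bounds for $\|u\|_{L^{2^*}(D)}^2$ and $\int_Du^2|x|^{-2s}$ follow from the inequalities in $\mathbb R^N$, by extension and scaling or by even reflection. For $y\notin D$, use $|D\cap B_{|y|}|\ge c|y|^N\langle\varepsilon y\rangle^{-N}$ to get
$$\frac{u(y)^2}{|y|^{2s}\langle\varepsilon y\rangle^N}\le\frac C{|y|^{N+2s}}\int_{D\cap B_{|y|}}\big[(u(x)-u(y))^2+u(x)^2\big]dx,$$
and integrate in $y$. For half-spaces the constant is locally uniform in $s$.

**Density.** $C_c^\infty(\mathbb R^N)$ is dense in the energy space of $H$. First, $\chi_Ru\to u$ by the pointwise bound before (2.1), by (2.3), and by dominated convergence. Next mollify, setting $u_t=\int u(\cdot+tz)\varphi(z)\,dz$ with $\varphi$ supported in $H$. Since $Q_H+(tz,tz)\subset Q_H$, convergence follows from the continuity of translations in $L^2(\mathbb R^{2N})$. In particular, by scaling, $S_1(H)=S_+$ also when $q=2^*$.

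**Minimizers.** A minimizer for $S=S_\mu(D)$ satisfies
$$
\mathcal E_D(u,\phi)+\mu\int_Du\phi=S\int_Du^{q-1}\phi \tag{2.4}
$$
for all $\phi$ in the energy space. In particular,
$$
u(y)\int_DK(x-y)\,dx=\int_Du(x)K(x-y)\,dx\qquad(y\notin\overline D). \tag{2.5}
$$
We use the known strict inequality
$$S_+<S_{\mu_0}(\mathbb R^N). \tag{2.6}$$
For $q=2^*$, this inequality and $\mathcal G\ne\emptyset$ are proved in [CTW, DDPV].

For $q<2^*$ we recall the argument of [DMV], which works for all $N\ge2$. The whole-space minimizer $w$ is positive and tends to $0$ at infinity [FLS]. Translate it far into $H$. Then $\|w\|_{H,1}^2\le S_1(\mathbb R^N)-\int_{H^c}w^2$ and $\|w\|^2_{L^q(H)}\ge1-\int_{H^c}w^q$. Since $\int_{H^c}w^q=o(\int_{H^c}w^2)$, (2.6) follows. In this case $\mathcal G\neq\emptyset$ also follows from Proposition 3.1.

**Flattening.** Given $P\in\partial\Omega$, choose coordinates with $P=0$ and inner normal $e_N$. There is $r_0\in(0,\frac12)$, independent of $P$, such that $\Omega$ coincides with $\{x_N>\psi(x')\}$ in $B_{8r_0}$. Here $\psi\in C^2(\mathbb R^{N-1})$, $\psi(0)=0$, $\nabla\psi(0)=0$ and $|\nabla\psi|\le\frac12$. The Hessian $D^2\psi$ is bounded, and continuous at $0$, uniformly in $P$. Put
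$$D=\Omega/\varepsilon,\qquad\Phi(x)=x+\varepsilon^{-1}\psi(\varepsilon x')e_N,\qquad D^\flat=\Phi^{-1}(D),\qquad\mathcal E^\flat(v)=\mathcal E_D(v\circ\Phi^{-1}).$$
The map $\Phi$ is bi-Lipschitz and preserves volume, and $D^\flat$ coincides with $H$ in $B^\varepsilon:=B_{4r_0/\varepsilon}$. The form $\mathcal E^\flat$ has kernel $K^\flat(x,y)=K(\Phi x-\Phi y)\asymp K$ on $Q_{D^\flat}$. Formulas (2.1)–(2.4) carry over to it.

The difference of kernels $W=1_{Q_{D^\flat}}K^\flat-1_{Q_H}K$ satisfies
$$
|W|\le C\min\{1,\varepsilon(|x|+|y|)\}K,\qquad W=0\ \text{ on }(B^\varepsilon\times B^\varepsilon)\setminus Q_H. \tag{2.7}
$$
Note also that
$$\int_{|y|>1}\min\{1,t|y|\}\,|y|^{-N-2s}dy\le C\rho(t)\qquad(0<t\le\tfrac12). \tag{2.8}$$

Let $v\in L^2(\mathbb R^N)$ be supported in $B_{2L}$, where $L=r/\varepsilon$ and $r\le r_0$. Its two energies are finite together, and
$$|\mathcal E^\flat(v)-\mathcal E_H(v)|\le C\rho(r)\,\mathcal E_H(v). \tag{2.9}$$
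Indeed, pairs in $B_{4L}\times B_{4L}$ contribute at most $Cr\,\mathcal E_H(v)$. By (2.7) and (2.8), the other pairs contribute at most $C\rho(r)L^{-2s}\int v^2$, and (2.3) applies.

Testing with $\phi\circ\Phi^{-1}$, where $\phi\in C_c^\infty$, and letting $\varepsilon\to0$, we obtain
$$\limsup_{d\to0}\Sigma(d)\le S_+,\qquad\text{and}\qquad\Sigma(d)\le S_+\ \text{ for all }d\ \text{ if }q=2^*. \tag{2.10}$$

## 3. Compactness

**Proposition 3.1.** *(i) Let $u_k$ be least energy solutions with $d_k\to0$. A subsequence concentrates at some $P_0\in\partial\Omega$, at a scale $\varepsilon_k\to0$, with a profile $U\in\mathcal G$. The number $\mu_k:=\varepsilon_k^{2s}/d_k$ equals $1$ if $q<2^*$ and tends to $0$ if $q=2^*$. Also $S_k:=S_{\mu_k}(\Omega/\varepsilon_k)\to S_+$. The rescaled minimizers, flattened at $P_k$ and denoted $w_k$, satisfy*
$$w_k1_{D_k^\flat}\to U1_H\ \text{ in }L^q(\mathbb R^N),\qquad w_k\rightharpoonup U\ \text{ in }L^2_{\rm loc}(\mathbb R^N).$$

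*(ii) Let subcritical pairs $(s_k,q_k)$ tend to $(s,q)$, with $0<s<1$ and $2<q\le2^*$. Let $U_k\in\mathcal G(s_k,q_k)$. After tangential translations and dilations, and along a subsequence, $U_k$ is a minimizer for $S_k=S_{\mu_k}(H)$, with $\mu_k=1$ if $q<2^*$. Moreover $S_k\to S_+$ and $U_k^{q_k}\to U^q$ in $L^1(H)$ for some $U\in\mathcal G(s,q)$.*

*Proof.* We treat both cases together, and drop the index from $s_k,q_k,\sigma_k$ where it plays no role.

*Step 1: no vanishing.* We use Lions' concentration function, with balls centered in the closure of the domain. After a translation and a dilation, we have minimizers $u_k$ for $S_k=S_{\mu_k}(D_k)$ with $0\in\overline{D_k}$ and
$$\int_{D_k\cap B_1}u_k^q=\delta,\qquad\int_{D_k\cap B_2}u_k^q\le C_N\delta .$$
Here $\delta>0$ is fixed so that $(C_N\delta)^{1-2/q}\le\frac12$. Let $m_k=\int_{D_k}u_k^2\langle x\rangle^{-N-2s}$.

Apply (2.2) and (2.4) with $\eta=\chi$. In the last term of (2.2) take $x\in D_k$, and use $u_k(y)\le u_k(x)+|u_k(x)-u_k(y)|$ and $\Gamma\chi\le C\langle x\rangle^{-N-2s}$. With Hölder's inequality this gives
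$$S_k\|\chi u_k\|_{L^q(D_k)}^2\le\|\chi u_k\|^2_{D_k,\mu_k}\le\tfrac12S_k\|\chi u_k\|_{L^q(D_k)}^2+C\big(m_k+\sqrt{m_kS_k}\big).$$
Thus $S_k\le Cm_k$. Also $m_k\le C$ by Hölder's inequality, and $\mu_km_k\le S_k$. So $S_k$ and $\mu_k$ are bounded.

In case (i) it follows that $\varepsilon_k^{2s}=\mu_kd_k\to0$, and that $\varepsilon_k^{2s}\le\mu_k$ for large $k$. In both cases (2.3) now gives $S_k\ge c\delta^{2/q}$. Hence $m_k\ge c>0$.

*Step 2: the parameters.* By (1.2), $S_k=\mu_k^{\sigma/2s}\Sigma(d_k)$ in case (i), and $S_k=\mu_k^{\sigma/2s}S_+(s_k,q_k)$ in case (ii). The second factor has upper limit at most $S_+$, by (2.10) or by density.

If the limit exponent is subcritical, it follows that $\mu_k\ge c$, and a further bounded dilation makes $\mu_k=1$. If it is critical, then $\sigma_k\to0$. In either case we may assume that $\mu_k\to\mu\ge\mu_0$ and $S_k\to S\le S_+$. We may also assume that $D_k$ converges locally to $D_\infty$, which is a half-space or $\mathbb R^N$.

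*Step 3: the limit.* By (2.3) and local compactness, we may assume that $u_k\rightharpoonup U$ in $L^2_{\rm loc}(\mathbb R^N)$, and that $u_k1_{D_k}\to U1_{D_\infty}$ a.e. and in $L^t_{\rm loc}$ for $t<q$. The tails of the integrals $m_k$ are uniformly small by Hölder's inequality. Hence $0<\|U\|_{L^q(D_\infty)}\le1$.

The functions $1_{Q_{D_k}}(u_k(x)-u_k(y))K^{1/2}$ are bounded in $L^2(\mathbb R^{2N})$. Testing away from the diagonal identifies their weak limit as the corresponding function for $U$ and $D_\infty$. So $\|U\|_{D_\infty,\mu}<\infty$, and (2.4) passes to the limit for $\phi\in C_c^\infty$. By density we may take $\phi=U$. With norms taken on $D_\infty$, we get
$$S_{\mu_0}(D_\infty)\|U\|_q^2\le\|U\|^2_{D_\infty,\mu}=S\|U\|_q^q\le S_+\|U\|_q^q.$$
By (2.6), $D_\infty$ is a half-space. It follows that $\|U\|_q=1$, $S=S_+$, $\mu=\mu_0$, and that $U$ is a minimizer.

No mass is lost, so $u_k^q1_{D_k}\to U^q1_{D_\infty}$ in $L^1$. Since $\operatorname{dist}(0,\partial D_k)$ is bounded, we can recenter at a nearest boundary point and rotate. Finally, the flattening maps preserve volume and tend to the identity locally uniformly, so they preserve both convergences. ∎

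## 4. Weighted energy estimates

Let $a_0=(N-2s)/2$. For $a>0$ put
$$\Theta_a(x,y)=\frac{|x|^a}{|y|^a}+\frac{|y|^a}{|x|^a}-2,\qquad\mathcal R_a(f)=\frac12\iint_{Q_H}f(x)f(y)\Theta_aK.$$

**Lemma 4.1.** *Let $f\ge0$ have finite energy on $H$.*

*(i) If $0<a\le a_0$, then $\mathcal R_a(f)\le(a/a_0)^2\mathcal E_H(f)$.*

*(ii) If $0<a<N/2$, then $\mathcal R_a(f)\le C\,\||x|^{-s}f\|_{L^2(H)}\,\mathcal E_H(f)^{1/2}$.*

*Proof.* Put $t=(|x|/|y|)^{a_0}$.

(i) We have $\Theta_a=4\sinh^2(\frac a2\log\frac{|x|}{|y|})\le(a/a_0)^2\Theta_{a_0}$, so we may take $a=a_0$. From $2f(x)f(y)\le tf(x)^2+t^{-1}f(y)^2$ we get
$$(f(x)-f(y))^2-f(x)f(y)\Theta_{a_0}\ge\tfrac12(1-t^2)f(x)^2+\tfrac12(1-t^{-2})f(y)^2.$$
Integrate against $K$ over $Q_H\cap\{|\log t|>\delta\}$. The right side is absolutely integrable by (2.3).

For fixed $x$, the inversion $y\mapsto y^*=|x|^2y/|y|^2$ preserves $H$ and the set $\{|\log t|>\delta\}$. It satisfies $|x-y^*|=|x-y||x|/|y|$ and $dy^*=(|x|/|y|)^{2N}dy$. Hence it changes the sign of the measure $(1-t^2)K(x-y)\,dy$. So the first term on the right integrates to zero, and by symmetry so does the second. Let $\delta\to0$.

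(ii) By homogeneity, $\int t\,\Theta_aK\,dy=C|x|^{-2s}$. The integral converges because $a+a_0<N$ and $a-a_0<2s$. Apply the Cauchy–Schwarz inequality to
$$\mathcal R_a(f)\le\int_H\int_{\mathbb R^N}\big(t^{1/2}f(x)\big)\big(t^{-1/2}f(y)\big)\Theta_aK\,dy\,dx,$$
and use (2.3) for the second factor. ∎

Call $a$ *admissible* if $0<a<a_0$, or if $q<2^*$ and $0<a<N/2$.

**Proposition 4.2.** *Let $a$ be admissible.*

*(i) In Proposition 3.1(i), fix $r\le r_0$ small enough, and let $L=r/\varepsilon_k$ and $v_k=\chi_Lw_k$. Then, for large $k$,*
$$\mathcal E_H(\langle x\rangle^av_k)\le C,\qquad\mathcal E^\flat(v_k)+\mu_k\int_Hv_k^2=S_k+O(\varepsilon_k^{2a}),\qquad\|v_k\|_{L^q(H)}=1+O(\varepsilon_k^{2a}).$$

*(ii) If $U\in\mathcal G$, then $\langle x\rangle^aU\in L^q(H)$ and $\|\langle x\rangle^aU\|_{H,\mu_0}<\infty$. As $L\to\infty$,*
$$\mathcal E_H(\langle x\rangle^a\chi_LU)\le C,\qquad\|\chi_LU\|_{H,\mu_0}^2=S_++O(L^{-2a}),\qquad\|\chi_LU\|_{L^q(H)}=1+O(L^{-2a}).$$

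*(iii) In Proposition 3.1(ii), $\int_H\langle x\rangle^{aq_k}U_k^{q_k}\le C$ for large $k$.*

*Proof.* (i) Drop the index $k$ and write $\|g\|^2=\mathcal E^\flat(g)+\mu\int_{D^\flat}g^2$. Since $\varepsilon^{2s}=\mu d$, for fixed $r$ we have
$$L^{-2s}\|g\|_{L^2(D^\flat)}^2\le r^{-2s}d\,\|g\|^2=o(1)\|g\|^2. \tag{4.1}$$
Take the Agmon-type weight $\omega=\min(\langle x\rangle,L/2)^a$ and put $g=\omega w$. By (2.2) and (2.4),
$$\|g\|^2=S_k\int_{D^\flat}w^{q-2}g^2+\frac12\iint_{Q_{D^\flat}}g(x)g(y)\,\Theta\,K^\flat,\qquad\Theta=\frac{\omega(x)}{\omega(y)}+\frac{\omega(y)}{\omega(x)}-2\le\Theta_a. \tag{4.2}$$
The measures $w_k^q1_{D_k^\flat}dx$ are tight, and $S_k\|g\|_{L^q(D^\flat)}^2\le\|g\|^2$. Splitting at a large fixed radius and using Hölder's inequality, we bound the first term by $\delta\|g\|^2+C_\delta$, for any $\delta>0$.

Consider the pairs outside $B_L\times B_L$ for which $\Theta\ne0$. Up to symmetry they satisfy $|x|\ge L$ and $|y|\le L/2$. There $\Theta K^\flat\le CL^a|y|^{-a}|x|^{-N-2s}$. Put
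$$X=\int_{|x|>L}g\,|x|^{-N-2s},\qquad Y=L^a\int_{|y|<L}g\,|y|^{-a},$$
and let $X',Y'$ be the same integrals restricted to $D^\flat$. The Cauchy–Schwarz inequality, (2.3) and $2a<N$ give
$$X\le CL^{-\frac N2-s}\|g\|,\qquad Y\le CL^{\frac N2+s}\|g\|,$$
$$X'\le CL^{-\frac N2-2s}\|g\|_{L^2(D^\flat)},\qquad Y'\le CL^{\frac N2}\|g\|_{L^2(D^\flat)}.$$
One point of each pair lies in $D^\flat$. So these pairs contribute at most $C(X'Y+XY')$, which is $o(1)\|g\|^2$ by (4.1).

The pairs in $B_L\times B_L$ contribute at most $(1+Cr)\mathcal R_a(f)$, where $f=\chi_Lg$. By (2.9), (2.1) and (4.1),
$$\mathcal E_H(f)\le(1+C\rho(r)+o(1))\|g\|^2 .$$
If $a<a_0$, Lemma 4.1(i) shows that for small $r$ this contribution is at most $\theta\|g\|^2$, with $\theta<1$ independent of $k$. Otherwise $\mu=1$, and (2.3) applied to $w$ gives
$$\int_Hf^2|x|^{-2s}\le R^{-2s}\|g\|^2+CR^{2a}\qquad(R\ge1).$$
Taking $R$ large, Lemma 4.1(ii) bounds the contribution by $\frac12\|g\|^2+C$. In both cases (4.2) yields $\|g\|\le C$.

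Now $\langle x\rangle^av=\eta g$, with $|\eta|\le C$ and $|\nabla\eta|\le C/L$. So (2.1), (4.1) and (2.9) give the first claim. Similarly, $z=w-v=(L/2)^{-a}(1-\chi_L)g$ satisfies $\|z\|\le CL^{-a}$. Also $\int_{D^\flat\setminus B_L}w^q\le CL^{-aq}$, which gives the third claim. The second follows from (2.4):
$$\|v\|^2=S_k-2S_k\int_{D^\flat}w^{q-1}z+\|z\|^2=S_k+O(L^{-2a}).$$

(ii), (iii) Use (4.2) in $H$, with $\omega=\min(\langle x\rangle,M)^a$. The double integral is now at most $\mathcal R_a(g)$. The same absorption bounds $\|g\|$, and hence $\|g\|_{L^q(H)}$. The bound is uniform in $M$, and in case (iii) also in $k$. Let $M\to\infty$.

The claims on $\chi_LU$ follow as in (i). One applies (2.1) and (2.3) to $\langle x\rangle^aU$ with the multipliers $\chi_L$ and $L^a(1-\chi_L)|x|^{-a}$. Both are uniformly bounded, with gradient at most $C/|x|$. ∎

## 5. The curvature term

From now on, assume $N>1+2s$ if $q=2^*$. We can then fix an admissible exponent
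$$a\in(\tfrac12,1),\qquad\text{with }a<s\ \text{ if }s>\tfrac12 .$$
Note that $\varepsilon^{2a}=o(\rho(\varepsilon))$. Define
$$d\nu_v=\tfrac121_{Q_H}(v(x)-v(y))^2K\,dx\,dy,\qquad\mathcal C=\{\tfrac12\le\langle x\rangle/\langle y\rangle\le2\}.$$
If $\mathcal E_H(\langle x\rangle^av)\le C$, then
$$\int_{\mathbb R^N}v^2\langle x\rangle^{2a-2s}\le C,\qquad\iint_{\mathcal C}\langle y\rangle^{2a}d\nu_v\le C,\qquad\iint_{\mathbb R^{2N}}\langle y\rangle^{2a}d\nu_v\le C\ \text{ if }s>\tfrac12. \tag{5.1}$$
The first bound follows from (2.3). For the other two, put $\omega=\langle\cdot\rangle^a$ and write
$$\omega(y)(v(x)-v(y))=(\omega v)(x)-(\omega v)(y)+v(x)(\omega(y)-\omega(x)).$$
Then use $\int(\omega(y)-\omega(x))^2K\,dy\le C\langle x\rangle^{2a-2s}$. This holds when the integral is restricted to $\mathcal C$, and holds without restriction when $a<s$.

The next lemma is proved in [DMV] for $q<2^*$ and $N\ge3$. We give a proof by the standard polarization and bisection argument.

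**Lemma 5.1.** *After a tangential translation, each $U\in\mathcal G$ is radial in $x'$.*

*Proof.* Let $\Pi$ be a hyperplane orthogonal to $\partial H$ that bisects $\int_HU^q$. Let $x\mapsto\bar x$ be the reflection in $\Pi$, let $T$ be one side of $\Pi$, and put $h(x)=U(x)-U(\bar x)$. Define $U^\Pi$ as $\max\{U(x),U(\bar x)\}$ on $T$ and as the minimum on the other side. It has the same Lebesgue norms on $H$ as $U$, and
$$\mathcal E_H(U)-\mathcal E_H(U^\Pi)=\frac12\iint_{Q_H\cap T^2}\big(|h(x)h(y)|-h(x)h(y)\big)\big(K(x-y)-K(x-\bar y)\big).$$
By minimality, $h$ has one sign on $T\cap H$. Since $\Pi$ bisects, $h=0$ on $H$. By (2.5), $h=0$ everywhere.

Translate so that the hyperplanes $\{x_i=0\}$, $i<N$, all bisect. Then $U(-x',x_N)=U(x',x_N)$. So every hyperplane containing the $x_N$-axis bisects, and $U$ is symmetric in each of them. ∎

**Lemma 5.2 (conformal Pohozaev identity).** *If $s>\frac12$ and $U\in\mathcal G$, then*
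$$\frac{N+2s}2\iint\frac{(x_N-y_N)(|x'|^2-|y'|^2)}{|x-y|^2}\,d\nu_U=\gamma(U).$$

*Proof.* For a smooth vector field $Y$ with $|\nabla Y|\le C\langle x\rangle$, define
$$\mathcal T(Y)=\iint\Big[\operatorname{div}Y(x)+\operatorname{div}Y(y)-(N+2s)\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}\Big]d\nu_U+\int_H\Big(\mu_0U^2-\frac2qS_+U^q\Big)\operatorname{div}Y.$$
The integrals converge absolutely, by (5.1) and Proposition 4.2(ii).

If $Y$ has compact support, a change of variables shows that $\mathcal T(Y)$ is the derivative at $t=0$ of $\|u\|_{H,\mu_0}^2-S_+\|u\|^2_{L^q(H)}$ along $u=U\circ(\mathrm{id}+tY)^{-1}$, provided that $\mathrm{id}+tY$ preserves $H$. This is so for small $t$ when $Y=0$ on $\partial H$, and then $\mathcal T(Y)=0$ by minimality. Using $\chi_RY$ and dominated convergence, we remove the assumption of compact support.

Take $Z=\frac12|x'|^2e_N$ and the conformal field $X=\frac12|x|^2e_N-x_Nx$. They agree on $\partial H$, so $\mathcal T(Z)=\mathcal T(X)$. The left side of the lemma is $-\mathcal T(Z)$. Moreover
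$$\operatorname{div}X=-Nx_N,\qquad(X(x)-X(y))\cdot(x-y)=-\tfrac12(x_N+y_N)|x-y|^2.$$
With $I=\iint\frac12(x_N+y_N)\,d\nu_U$, we obtain
$$-\mathcal T(Z)=(N-2s)I+N\int_Hx_N\Big(\mu_0U^2-\frac2qS_+U^q\Big). \tag{5.2}$$

To compute $I$ we need two integrability facts. Since $2s>1$,
$$\iint_{\langle x\rangle\le\langle y\rangle}U(x)^2\frac{|x-y|^2}{\langle y\rangle}K\le C\int U^2\langle x\rangle^{1-2s}<\infty. \tag{5.3}$$
Also $|U(x)^2-U(y)^2|\le(U(x)-U(y))^2+2U(x)|U(x)-U(y)|$. So (5.1), (5.3) and the Cauchy–Schwarz inequality give
$$\iint_{Q_H}|x-y|\,|U(x)^2-U(y)^2|\,K<\infty. \tag{5.4}$$

For $\ell=\chi_Rx_N$ we have the algebraic identity
$$\mathcal E_H(U,\ell U)=\iint\tfrac12(\ell(x)+\ell(y))\,d\nu_U+\tfrac12\mathcal E_H(\ell,U^2).$$
Use (2.4) and let $R\to\infty$. By (5.1) and (5.4),
$$I=-\tfrac12\mathcal E_H(x_N,U^2)+\int_Hx_N(S_+U^q-\mu_0U^2). \tag{5.5}$$

Finally, let $V=\chi_RU^2\in L^1(\mathbb R^N)$. Restrict $\mathcal E_H(x_N,V)$ to $|x-y|>\delta$ and use symmetry to write it as $\iint V(x)(x_N-y_N)K$ over the same set. For $x\in H$ the integral in $y$ vanishes by oddness. Letting $\delta\to0$ and using $\int_{\mathbb R^{N-1}}K(z',1)\,dz'=c_{1,s}$, we get
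$$\mathcal E_H(x_N,V)=-\int_{H^c}V(x)\int_H(y_N-x_N)K\,dy\,dx=-\frac{c_{1,s}}{2s-1}\int_{H^c}V|x_N|^{1-2s}.$$
For $R\ge1$ and $\langle x\rangle\le\langle y\rangle$ we have $|\chi_R(x)-\chi_R(y)|\le C|x-y|/\langle y\rangle$. So (5.3) and (5.4) allow us to let $R\to\infty$, and the formula holds for $V=U^2$. Inserting it into (5.5) and (5.2) gives (1.3). ∎

**Proposition 5.3.** *Let $\varepsilon_k\to0$ and $P_k\to P$ in $\partial\Omega$, and let $\mathcal E^\flat$ be the flattened form at $P_k$ and scale $\varepsilon_k$. Let $v_k$ be supported in $B_{2r_0/\varepsilon_k}$, with $\mathcal E_H(\langle x\rangle^av_k)\le C$. Then*
$$\Delta_k:=\mathcal E^\flat(v_k)-\mathcal E_H(v_k)=O(\rho(\varepsilon_k)).$$
*If also $\mathcal E_H(v_k-U)\to0$ for some $U\in\mathcal G$, then*
$$\Delta_k=-\rho(\varepsilon_k)\big(\gamma(U)\kappa_s(P)+o(1)\big).$$

*Proof.* We drop $k$ where convenient. We have $\Delta=\frac12\iint(v(x)-v(y))^2W$.

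*Case $s>\frac12$.* By (5.1), the pairs outside $B^\varepsilon\times B^\varepsilon$ contribute at most $C\varepsilon^{2s}\int v^2\le C\varepsilon^{2a}$. The remaining pairs contribute $\varepsilon\iint h_k\,d\nu_{v_k}$, where
$$h_k=\varepsilon^{-1}(K^\flat/K-1)1_{B^\varepsilon\times B^\varepsilon},\qquad|h_k|\le C(|x|+|y|).$$
By (5.1), $\Delta=O(\varepsilon)$.

Along a subsequence, $D^2\psi_k(0)\to A$, where $\operatorname{tr}A=(N-1)\kappa_s(P)$. Then, pointwise,
$$h_k\to h=-\frac{N+2s}2\,\frac{(x_N-y_N)(Ax'\cdot x'-Ay'\cdot y')}{|x-y|^2}.$$
If $v_k\to U$ in energy, the densities of $\nu_{v_k}$ converge in $L^1$. Their moments of order $2a>1$ are bounded, so $\Delta_k/\varepsilon_k\to\iint h\,d\nu_U$.

Let $\{x'=\xi\}$ be the axis of symmetry of $U$. Averaging over $O(N-1)$, acting about this axis, replaces $Ax'\cdot x'-Ay'\cdot y'$ by $\kappa_s(P)(|x'-\xi|^2-|y'-\xi|^2)$. Lemma 5.2, applied to the translate of $U$, gives the claim.

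*Case $s\le\frac12$.* By (2.7) and (5.1), the region $\mathcal C$ contributes $O(\varepsilon)$. By symmetry, the rest equals
$$\iint_{|y|>2\langle x\rangle}(v(x)-v(y))^2W,$$
and on this region $|W|\le C\varepsilon|y|^{1-N-2s}$. Expand the square. The term $v(y)^2$ contributes at most $C\varepsilon\int v^2\langle y\rangle^{1-2s}=O(\varepsilon)$. For the mixed term, (5.1) gives $\int_{|x|<|y|}|v|\le C|y|^{N/2+s-a}$ for $|y|>2$. So this term contributes at most
$$C\varepsilon\int_{|y|>2}|v|\,|y|^{1-\frac N2-s-a}\le C\varepsilon\Big(\int_{|y|>2}|y|^{2-N-4a}\Big)^{1/2}=O(\varepsilon).$$
Thus
$$\Delta=\int v^2F\,dx+O(\varepsilon),\qquad F(x)=\int_{|y|>2\langle x\rangle}W(x,y)\,dy. \tag{5.6}$$
By (2.7) and (2.8), $|F|\le C\rho(\varepsilon)$. Since $a>s$, (5.1) bounds $\int v^2$, and so $\Delta=O(\rho(\varepsilon))$.

Fix $x\notin\partial H$, let $B=B_{2\langle x\rangle}$, and substitute $z=\Phi(y)$ in the term containing $K^\flat$. On bounded sets $\Phi=\mathrm{id}+O(\varepsilon)$. With $D=\Omega/\varepsilon$, this gives
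$$F(x)=O_x(\varepsilon)\quad(x\in H),\qquad F(x)=\int_{B^c}(1_D-1_H)(z)K(x-z)\,dz+O_x(\varepsilon)\quad(x\notin H).$$
We have $|(D\triangle H)\cap B_t|\le C\varepsilon t^{N+1}$ for all $t>0$, and $|K(x-z)-K(z)|\le C_x|z|^{-N-2s-1}$ on $B^c$. Summing over dyadic annuli, we find for $x\notin H$ that
$$F(x)=-\beta+O_x(\varepsilon),\qquad\beta=\int_{|z|>1}(1_H-1_D)K(z)\,dz=\varepsilon^{2s}\int_{|z|>\varepsilon}(1_H-1_\Omega)K(z)\,dz .$$

If $s<\frac12$, then $\beta=\frac12\varepsilon^{2s}\big(\kappa_s(P_k)+O(\varepsilon^{1-2s})\big)$. This uniform error bound also shows that $\kappa_s$ is continuous.

If $s=\frac12$, we use
$$\int_{\partial B_t}(1_H-1_\Omega)\,dS=\tfrac12|S^{N-2}|\big(\kappa_s(P_k)+o(1)\big)t^N\qquad(t\to0),$$
which holds uniformly in $k$, and $c_{N,1/2}|S^{N-2}|=(N-1)/\pi$. This gives $\beta=\frac{N-1}{2\pi}(\kappa_s(P)+o(1))\,\varepsilon|\log\varepsilon|$.

Finally, if $v_k\to U$ in energy, then $v_k^2\to U^2$ in $L^1(\mathbb R^N)$, by (2.3), (5.1) and $a>s$. Divide (5.6) by $\rho(\varepsilon)$. Since $\varepsilon=o(\rho(\varepsilon))$, dominated convergence completes the proof. ∎

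## 6. Proofs of the theorems

### 6.1. Two energy estimates

Let $V\in\mathcal G$, $P\in\partial\Omega$ and $L=r_0/\varepsilon$. Test with $(\chi_LV)\circ\Phi^{-1}$. By Propositions 4.2(ii) and 5.3, as $\varepsilon\to0$ and uniformly in $\mu\ge\mu_0$,
$$S_\mu(\Omega/\varepsilon)\le S_++(1+o(1))(\mu-\mu_0)\int_H(\chi_LV)^2-\rho(\varepsilon)\big(\gamma(V)\kappa_s(P)+o(1)\big). \tag{6.1}$$

Next take least energy solutions with $d_k\to0$. Let $\varepsilon_k,\mu_k,S_k,P_0,U,v_k$ be as in Propositions 3.1(i) and 4.2(i). The first part of Proposition 5.3 gives $\|v_k\|^2_{H,\mu_k}\to S_+=\|U\|^2_{H,\mu_0}$. Together with the weak convergence $v_k\rightharpoonup U$, this implies $\mathcal E_H(v_k-U)\to0$. The second part of that proposition now gives
$$S_k=\frac{\|v_k\|^2_{H,\mu_k}}{\|v_k\|^2_{L^q(H)}}-\rho(\varepsilon_k)\big(\gamma(U)\kappa_s(P_0)+o(1)\big). \tag{6.2}$$

We can also transplant the same functions $v_k$ to any other point $P\in\partial\Omega$. This bounds $S_k$ from above by the right side of (6.2), with $P$ in place of $P_0$. Hence
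$$\gamma(U)\kappa_s(P_0)=\max_{P\in\partial\Omega}\gamma(U)\kappa_s(P). \tag{6.3}$$

### 6.2. Proof of Theorem 1(a) and (b)

Here $\mu_k=1$, $S_k=\Sigma(d_k)$, and the quotient in (6.2) is at least $S_+$. Comparing with (6.1) for $\mu=1$, we get $\gamma(U)\kappa_s(P_0)\ge\gamma(V)\kappa_s(P)$ for all $V$ and $P$. So $\Lambda$ exists and equals $\gamma(U)\kappa_s(P_0)$. The expansion holds along a subsequence of every sequence $d_k\to0$, which proves (a).

It remains to locate the maximum points. We use the following results of Audrito, Felipe-Navarro and Ros-Oton [AFR, Theorems 1.1 and 4.1, Lemma 3.1]. A nonnegative solution of $(-\Delta)^su=cu$ with the Neumann condition and $c\in L^t(\Omega)$, $t>N/2s$, is bounded and continuous on $\overline\Omega$. This applies here because $q<2^*$. Moreover, if $(-\Delta)^su=f$, then for small $R$ and $x,y\in\Omega\cap B_{R/2}(x_0)$,
$$|u(x)-u(y)|\le C(|x-y|/R)^\alpha\big(\|u\|_{L^\infty(\Omega)}+R^{2s}\|f\|_{L^\infty(\Omega)}\big).$$
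This estimate is scale invariant.

Let $M_k$ be the maximum of the rescaled minimizer, attained at $y_k$. Then $M_k\ge c$, because $U\ne0$. Apply the estimate with $R_k=M_k^{-(q-2)/2s}\le C$. It shows that the minimizer is at least $M_k/2$ on $D_k\cap B_{cR_k}(y_k)$. This set therefore carries $L^q$ mass at least $cM_k^{q-N(q-2)/2s}\ge c$. By the convergence in $L^q$, the points $y_k$ are bounded. That is, $|x_k-P_k|=O(\varepsilon_k)$. ∎

### 6.3. Proof of Theorem 2

Here $\sigma=\mu_0=0$. So $\gamma>0$ on $\mathcal G$, by (1.3) and (2.5). Also $\Sigma(d)=S_{\varepsilon^{2s}/d}(\Omega/\varepsilon)$ for every $\varepsilon>0$.

(a) The inequality is (2.10). For existence we follow the classical Brezis–Lieb argument.

Given a small $r$, choose a smooth map $\eta=(\eta_1,\dots,\eta_m)$ with $|\eta|\le1$ everywhere and $|\eta|=1$ on $\overline\Omega$. Require each $\eta_j$ to be supported either in $\Omega$ or in a ball of radius $r$ centered on $\partial\Omega$. By (2.6), by (2.9) with $\varepsilon=1$, and by (2.1),
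$$(1-C\rho(r))S_+\|z\|_{L^q(\Omega)}^2\le\sum_j\mathcal E_\Omega(\eta_jz)\le\big(\mathcal E_\Omega(z)^{1/2}+C_r\|z\|_{L^2(\Omega)}\big)^2.$$
Let $u_n\rightharpoonup u$ be a minimizing sequence, and put $t=\int_\Omega|u|^q$. Apply this inequality to $z=u_n-u$, which tends to $0$ in $L^2(\Omega)$, and then let $r\to0$. The Brezis–Lieb lemma gives
$$\Sigma(d)\ge\Sigma(d)\,t^{2/q}+S_+(1-t)^{2/q}.$$
If $\Sigma(d)<S_+$, this forces $t=1$. Then $|u|$ is a minimizer.

Before proving (b) and (c), note a consequence of (6.2). Since $\int_Hv_k^2\ge c>0$, least energy solutions with $d_k\to0$ satisfy, along a subsequence,
$$0\le S_+-\Sigma(d_k)\le C\rho(\varepsilon_k)-c\,\varepsilon_k^{2s}/d_k. \tag{6.4}$$

(b) Fix $d$, and use (6.1) with $\mu=\varepsilon^{2s}/d$ at a point of positive mean curvature. Such a point exists because $\Omega$ is bounded. By (5.1),
$$\varepsilon^{2s}\int_H(\chi_LV)^2=O(\varepsilon^{2s}+\varepsilon^{2a}),$$
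which is $o(\rho(\varepsilon))$ when $s\ge\frac12$. So $\Sigma(d)<S_+$. Concentration follows from Proposition 3.1, and its location from (6.3).

If $N>4s$, the exponent $s$ is admissible, so $V\in L^2(H)$ by Proposition 4.2(ii) and (2.3). Then (6.1) gives
$$S_+-\Sigma(d)\ge c\rho(\varepsilon)-C\varepsilon^{2s}/d\qquad\text{for all small }\varepsilon.$$
Define $\hat\varepsilon_k$ by $\hat\varepsilon_k^{2s}/\rho(\hat\varepsilon_k)=c'd_k$, with $c'$ small. Then $S_+-\Sigma(d_k)\ge\frac c2\rho(\hat\varepsilon_k)$. Together with (6.4), this gives
$$\varepsilon_k^{2s}/\rho(\varepsilon_k)\le Cd_k,\qquad\rho(\varepsilon_k)\ge c\rho(\hat\varepsilon_k).$$
These two bounds are the stated rates.

(c) Now $\rho(\varepsilon)=\varepsilon^{2s}$, so (6.4) is impossible when $d_k\to0$. Thus there are no least energy solutions for small $d$. By (a), $\Sigma(d)=S_+$ for these $d$.

The function $\Sigma$ is concave and nondecreasing in $1/d$, hence continuous. Testing with a constant gives $\Sigma(d)\le|\Omega|^{2s/N}/d$. So $d^*=\max\{d:\Sigma(d)=S_+\}$ lies in $(0,\infty)$. For $d>d^*$, part (a) applies. A minimizer for some $d<d^*$ would give $\Sigma(d^*)<\Sigma(d)=S_+$, a contradiction. ∎

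### 6.4. Proof of Theorem 1(c)

Case 1 follows from (1.3) and (2.5).

**Cases 2 and 3.** Take subcritical pairs $(s_k,q_k)\to(s,q)$ with $s_k>\frac12$, where $q=2^*$ or $s=\frac12$. Let $U_k\in\mathcal G(s_k,q_k)$. It suffices to show that $\gamma(U_k)>0$ along a subsequence.

Under a dilation by $t$, with $\mu_0$ and $S_+$ transformed as in (1.2), each term in the third line of (1.3) is multiplied by $t^{\sigma-1}$. So we may normalize $U_k$ as in Proposition 3.1(ii) without changing the sign.

There is an admissible exponent $a$ with $aq>1$, since $a_02^*=N$ and $qN/2>1$. Proposition 4.2(iii) then gives $\int_Hx_NU_k^{q_k}\le C$. Since $U_k\to U\ne0$ locally in $H$, (2.5) gives $U_k\ge c>0$ on $B_1(-2e_N)$. The normalized expression is therefore at least
$$\frac c{2s_k-1}-C\sigma_k .$$
This is positive for large $k$, because $(2s_k-1)\sigma_k\to0$.

**Case 4.** Let $s_k\to1$ and $U_k\in\mathcal G(s_k,q)$. We first show convergence to the classical ground state, which is also established in [DMV].

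Step 1 of Proposition 3.1 holds with uniform constants, since $c_{N,s}\asymp1-s$ and the Sobolev constant stays bounded for $N\ge3$. After a bounded translation, $D_k=H-t_ke_N$ with either $t_k=0$ or $t_k\to\infty$. Let $\tilde u$ be the even extension of $u|_{D_k}$ across $\partial D_k$, so that $\mathcal E_{\mathbb R^N}(\tilde u)\le4\mathcal E_{D_k}(u)$. For Lipschitz $\phi$ with compact support,
$$\iint_{D_k\times D_k^c}(\phi(x)-\phi(y))^2K=O(1-s_k).$$
Hence, for functions $u_k$ of bounded energy, $\mathcal E_{D_k}(u_k,\phi)$ differs by $o(1)$ from $\frac12\mathcal E_{\mathbb R^N}(\tilde u_k,\tilde\phi)$ if $t_k=0$, and from $\mathcal E_{\mathbb R^N}(\tilde u_k,\phi)$ if $t_k\to\infty$.

Taking $u_k=\phi$ on $H$ and using Plancherel's theorem, we see that $\limsup S_+(s_k,q)$ is at most the classical half-space constant $S$. So Step 2 applies, and we may take $\mu_k=1$. The extended minimizers are then bounded in $H^{s_k}(\mathbb R^N)$. By Plancherel's theorem again, their weak limit $U$ lies in $H^1(D_\infty)$, and $\mathcal E_{D_k}(u_k,\phi)\to\int_{D_\infty}\nabla U\cdot\nabla\phi$.

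The constant $S$ is $2^{2/q-1}$ times the classical whole-space constant, so Step 3 applies too. Thus $S_+(s_k,q)\to S$, and after tangential translations $U_k\to U$ in $L^q(H)$, where $U$ is a classical half-space minimizer. By reflection and [GNN], we may assume that $U$ is radial and strictly decreasing about the origin.

Fix $a\in(1/q,1/2)$. Then $a/a_0\le2a<1$ for all $k$. The proof of Proposition 4.2(iii), which in this case uses only tightness and Lemma 4.1(i), gives $\int_H\langle x\rangle^{aq}U_k^q\le C$. Drop the first term in (1.3) and use Fatou's lemma on the second. With $\sigma=2N/q-(N-2)$, we get
$$\liminf\gamma(U_k)\ge\int_Hx_N\,G(|x|)\,dx,\qquad G=2U^2-\sigma SU^q .$$
Minimality of $U$ under dilations gives $\int_HG=0$. Since $U$ is strictly decreasing, there is $R_0$ such that $G<0$ for $|x|<R_0$ and $G>0$ for $|x|>R_0$. In polar coordinates,
$$\int_Hx_NG=c_N\int_H|x|\,G=c_N\int_H(|x|-R_0)\,G>0 .$$
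This completes the proof. ∎

## References

[AM] Adimurthi, G. Mancini, *The Neumann problem for elliptic equations with critical nonlinearity*, in: Nonlinear Analysis, Scuola Norm. Sup., Pisa, 1991.

[APY] Adimurthi, F. Pacella, S. L. Yadava, *Interaction between the geometry of the boundary and positive solutions of a semilinear Neumann problem with critical nonlinearity*, J. Funct. Anal. 113 (1993).

[AFR] A. Audrito, J.-C. Felipe-Navarro, X. Ros-Oton, *The Neumann problem for the fractional Laplacian: regularity up to the boundary*, arXiv:2006.10026.

[BMPS] B. Barrios, L. Montoro, I. Peral, F. Soria, *Neumann conditions for the higher order $s$-fractional Laplacian $(-\Delta)^su$ with $s>1$*, arXiv preprint, 2018.

[CRS] L. Caffarelli, J.-M. Roquejoffre, O. Savin, *Nonlocal minimal surfaces*, Comm. Pure Appl. Math. 63 (2010).

[CTW] E. Cinti, M. Talluri, T. Weth, *Existence and non-existence results for a fractional Lane–Emden equation with nonlocal Neumann conditions*, arXiv:2608.11842.

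[DDPV] A. DelaTorre, S. Dipierro, A. Pistoia, E. Valdinoci, *A fractional critical problem in the halfspace with Neumann conditions*, arXiv:2608.12890.

[dPF] M. del Pino, P. Felmer, *Spike-layered solutions of singularly perturbed elliptic problems in a degenerate setting*, Indiana Univ. Math. J. 48 (1999).

[DMV] S. Dipierro, M. Medina, E. Valdinoci, *Nondegeneracy and uniqueness of ground states of the Schrödinger equation with Neumann conditions in a weakly nonlocal regime*, arXiv:2611.26428.

[DRV] S. Dipierro, X. Ros-Oton, E. Valdinoci, *Nonlocal problems with Neumann boundary conditions*, Rev. Mat. Iberoam. 33 (2017).

[FLS] R. Frank, E. Lenzmann, L. Silvestre, *Uniqueness of radial solutions for the fractional Laplacian*, Comm. Pure Appl. Math. 69 (2016).

[GT1] S. Gandal, J. Tyagi, *Asymptotic behaviour of the least energy solutions of fractional semilinear Neumann problem*, arXiv:2301.03260.

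[GT2] S. Gandal, J. Tyagi, *The Neumann problem for a class of semilinear fractional equations with critical exponent*, arXiv:2301.03258.

[GNN] B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$*, Adv. Math. Suppl. Stud. 7A (1981).

[LNT] C.-S. Lin, W.-M. Ni, I. Takagi, *Large amplitude stationary solutions to a chemotaxis system*, J. Differential Equations 72 (1988).

[MN] R. Musina, A. I. Nazarov, *Sobolev inequalities for Neumann Laplacians on half spaces*, arXiv:1708.01567.

[NT] W.-M. Ni, I. Takagi, *Locating the peaks of least-energy solutions to a semilinear Neumann problem*, Duke Math. J. 70 (1993).

[W] X.-J. Wang, *Neumann problems of semilinear elliptic equations involving critical Sobolev exponents*, J. Differential Equations 93 (1991).
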